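\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fL}{\mathfrak{L}}

\begin{document}
\title{A short proof of the limit theorem for the Lorentz process with shrinking holes in a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N\'andori and Sz\'asz found the diffusive limit of a periodic Lorentz process in a strip cut by a wall with a small, shrinking hole. We give a short proof of all four cases of their theorem. It uses neither a local limit theorem nor the method of moments. The number of visits to the wall is obtained from Tanaka's formula and the ratio ergodic theorem, and the side of the wall from a product formula.
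\end{abstract}

\textbf{A particle bouncing among periodic convex scatterers looks, from far away, like a Brownian motion. If a wall with a tiny hole is put in its way, the limit depends on how often the particle tries the wall. These attempts can be counted without estimating any return probability. Up to a small error, the distance from the wall is a martingale plus the pushes that keep it positive. The total push is determined by the running minimum of the martingale, and by ergodicity it is proportional to the number of attempts.}

\section{Introduction}

Under diffusive scaling, the periodic Lorentz process with finite horizon converges to Brownian motion (BM) \cite{BS}. In a half strip it converges to reflected Brownian motion (RBM) \cite{DSV2}. N\'andori and Sz\'asz \cite{NS} described the transition between these limits. We recall their model and theorem, and then explain how the present proof differs from theirs.

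Let $\mathcal D=(\mathbb R\times[0,1])\setminus\bigcup_i O_i$, where the scatterer configuration is invariant under horizontal integer translations and under the mirror map in the vertical axis. The horizontal sides are either identified or reflecting. As the billiard results quoted in \cite{NS} require, unfolding $\mathcal D$ in these sides is understood to give a planar periodic Lorentz gas with finite horizon and disjoint $C^3$ scatterers of positive curvature. Let $\cF$ be the collision map of $\mathcal D$, let $\lambda$ be its invariant Liouville measure, and let $q$ be the horizontal coordinate. The initial point $x$ has law $\mathbf P$, the normalized restriction of $\lambda$ to $\{|q|\le1\}$.

The \emph{wall} is the part of the vertical axis lying in $\mathcal D$. Its total length is $c_1$. A \emph{hole of size $\alpha$} is an interval of length $\alpha$ that starts at a uniformly distributed point of the wall and is continued cyclically within the component of that point. (Sizes are small enough for the hole to fit.) Thus any given point of the wall lies in the hole with probability $\alpha/c_1$. The particle starts with hole number $1$ in place. After every reflection, including a reflection on the wall, the hole is replaced by the next, independent one.

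Fix a sequence $\alpha_n\to0$. Let $S_k$ be the horizontal displacement after $k$ reflections, and let $\mathbf W_n\in C[0,1]$ be the polygon with $\mathbf W_n(k/n)=S_k/\sqrt n$. The law of $\mathbf W_n$ is denoted by
\begin{itemize}
\item $\mu_n^{\searrow}$, if hole number $i$ has size $\alpha_i$ for every $i$;
\item $\mu_n^{\equiv}$, if all holes have size $\alpha_n$.
\end{itemize}

To define the limits, let $\fB$ be a BM with variance $\sigma^2t$, and let
\[
\fL_t=\lim_{\varepsilon\searrow0}\frac1{2\varepsilon}\int_0^t1_{\{|\fB_s|<\varepsilon\}}\,ds
\]
be its local time. Given $\fB$, take a Poisson process on $(0,1]$ with intensity $c\,d\fL_t$. Give $|\fB|$ a sign that changes exactly at the Poisson points and is decided at time $1$ by an independent fair coin. The result is the quasi-reflected Brownian motion qRBM$(c,\sigma)$. The intensity $c\,t^{-1/2}d\fL_t$ gives QRBM$(c,\sigma)$. Up to the choice of constants, the first process is the snapping out Brownian motion of Lejay \cite{Le}. See \cite{Fo} for its approximation by random walks.

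\begin{Theorem}[N\'andori and Sz\'asz]\label{main}
There are constants $\sigma,c_2>0$, depending only on the periodic table, for which the following weak limits hold.
\begin{enumerate}
\item If $\alpha_n\sqrt n\to c\in(0,\infty)$, then $\mu_n^{\searrow}$ tends to the law of QRBM$(c_2c,\sigma)$.
\item If $\alpha_n\sqrt n\to c\in(0,\infty)$, then $\mu_n^{\equiv}$ tends to the law of qRBM$(c_2c,\sigma)$.
\item If $\alpha_n\sqrt n\to0$, then $\mu_n^{\searrow}$ and $\mu_n^{\equiv}$ tend to the equal mixture of the laws of $|\fB|$ and $-|\fB|$.
\item If $\alpha_n\sqrt n\to\infty$, then $\mu_n^{\searrow}$ and $\mu_n^{\equiv}$ tend to the law of $\fB$.
\end{enumerate}
\end{Theorem}

The main difficulty is the joint convergence of the path and the number of its visits to the wall. In \cite{NS} this is derived from a uniform multi-time extension of the local limit theorem of \cite{SV}. Following \cite{DSV1}, all moments of the local time are computed, now conditionally on the endpoints. The limit is identified by comparison with the simple random walk, the conditioning is removed, and tightness is checked. The later work on local times of the Lorentz gas known to us also rests on local limit theorems \cite{PT,Ph,P23}. Here these steps are replaced by one pathwise identity, formula (\ref{tanaka}). It needs only decay of pair correlations and ergodicity.

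The ingredients are not new. The martingale approximation is Gordin's \cite{Go}; see \cite{DMN} for its use in billiards. Perkins \cite{Pe} took the sum of overshoots as the local time of a random walk, and Mijatovi\'c and Vysotsky \cite{MV} combined his theorem with an ergodic theorem to count level crossings. A similar use of Tanaka's formula for Markov chains appears in \cite{HDCC}. Our observation is that this method needs no Markov property, so that it applies to the billiard. The folding argument of Section 3 is taken from \cite{NS}.

Section 2 proves the joint convergence, and Section 3 deduces the theorem. These two sections replace the whole argument of \cite{NS}. Section 4 has no counterpart there. In \cite[Section 3.1]{NS}, reflections on the wall are dropped from the count at the outset, which also renumbers the holes. Section 3 shows that this is harmless, except possibly for $\mu_n^{\searrow}$ in case 4, where $\alpha_n$ may oscillate. Section 4 settles that case with the original numbering.

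\section{A limit theorem for the periodic Lorentz process}

In this section there is no wall. Write $x_k=\cF^kx$ and $q_k=q(x_k)$. Let $\cJ$ be the set of points whose next flight crosses the vertical axis, and put
\[
L_k=\#\{0\le j<k:\ x_j\in\cJ\}.
\]
Sequences are interpolated linearly at non-integer times.

\begin{Proposition}\label{joint}
There are $\sigma,c_0>0$ such that, under $\mathbf P$,
\[
\Big(\frac{|q_{nt}|}{\sqrt n},\frac{L_{nt}}{\sqrt n}\Big)_{t\in[0,1]}\Rightarrow(|\fB_t|,c_0\fL_t)_{t\in[0,1]}
\qquad\text{in }C([0,1],\mathbb R^2).
\]
\end{Proposition}

Let $T$ be the map between consecutive scatterer collisions on the cylinder. If the sides are identified, then $T=\cF$. If they are reflecting, we use the unfolded cylinder of height two. Assign each scatterer to a cell, periodically. Then $T$ acts on $\bar M\times\mathbb Z$ by
\[
T(y,a)=(\bar Ty,\,a+d(y)),
\]
where $(\bar M,\bar T,\bar\lambda)$ is a Sinai billiard with its Liouville probability measure. It preserves the product $\lambda$ of $\bar\lambda$ and counting measure. The functions $d$ and $q-a$ are bounded, and $\int d\,d\bar\lambda=0$ by the mirror symmetry. Since $d$ depends only on which scatterers the flight joins, it is constant on stable manifolds, and $d\circ\bar T^{-j}$ is constant on unstable manifolds for $j\ge1$.

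We use two facts about billiards.
\begin{itemize}
\item[(A)] There are $C$ and $\theta<1$ with the following property. If $f$ is bounded and constant on homogeneous unstable manifolds, and $g$ is bounded and constant on homogeneous stable manifolds, then
\[
|\operatorname{Cov}_{\bar\lambda}(f,g\circ\bar T^k)|\le C\theta^k\|f\|_\infty\|g\|_\infty .
\]
This is Chernov's correlation bound \cite{Ch} in the form of \cite[Section 3]{St}, with zero H\"older constants.
\item[(B)] $T$ is conservative \cite{Co,Sc} and ergodic \cite{Si,P00}. Hence so is $\cF$, which is a factor of a bounded tower over $T$.
\end{itemize}
We also use four general theorems.
\begin{itemize}
\item \emph{Hopf's theorem} \cite{Aa}. For a conservative ergodic measure preserving map and integrable $f,g$ with $g\ge0$ and $\int g>0$, the Birkhoff sums of $g$ diverge a.e., and the ratio of the Birkhoff sums of $f$ and $g$ tends a.e.\ to $\int f/\int g$.
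\item \emph{The martingale invariance principle} \cite{Br}. Let $N_k$ be a martingale with square integrable, identically distributed absolute increments and $N_0=0$. If the averages of the conditional variances tend a.s.\ to $\sigma^2>0$, then $N_{nt}/\sqrt n$ converges weakly to a BM with variance $\sigma^2t$.
\item \emph{L\'evy's theorem} \cite[Chapter VI]{RY}. If $\beta$ is such a BM and $\beta^*_t=\max_{s\le t}(-\beta_s)$, then $(\beta+\beta^*,\beta^*)$ has the law of $(|\fB|,\sigma^2\fL)$.
\item \emph{Change of initial law} \cite[Theorem 1]{Zw}. Let $T$ be ergodic and nonsingular, and let $R_n$ take values in a separable metric space, with $\operatorname{dist}(R_n\circ T,R_n)\to0$ a.e. If $R_n$ converges in law under one absolutely continuous probability measure, then it has the same limit under every such measure.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{joint}]
We first prove the statement for $T$, started from $\bar\lambda\times\delta_0$.

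\emph{The martingale.} Let $\cG_k$ be the $\sigma$-algebra generated by $d\circ\bar T^j$, $-\infty<j<k$. The function $f_k=\E(d\circ\bar T^k\mid\cG_0)$ is bounded by $\|d\|_\infty$ and constant on unstable manifolds. By (A),
\[
\|f_k\|_2^2=\int f_k\cdot d\circ\bar T^k\,d\bar\lambda=O(\theta^k).
\]
So $\chi=\sum_{k\ge0}f_k$ belongs to $L^2$. The function $m=d+\chi\circ\bar T-\chi\in L^2$ is $\cG_1$-measurable, and $\E(m\mid\cG_0)=0$. Put $h(y,a)=a+\chi(y)$, so that
\[
h\circ T-h=m .
\]
The number $\sigma^2=\int m^2d\bar\lambda$ is positive, since otherwise $h$ would be a nonconstant invariant function. Write $h_k=h\circ T^k$ and $m_k=m\circ\bar T^k$. As $m,\chi\in L^2$,
\begin{equation}\label{small}
\max_{k\le n}\big(|m_k|+|q_k-h_k|\big)=o(\sqrt n)\quad\text{a.s.}
\end{equation}

\emph{Tanaka's formula.} Set $\sgn0=1$. Let $g=2|h\circ T|$ where $h$ and $h\circ T$ have different signs, and $g=0$ elsewhere. Then $|h\circ T|-|h|=m\sgn h+g$, and therefore
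\begin{equation}\label{tanaka}
|h_k|=|h_0|+N_k+G_k,\qquad N_k=\sum_{j<k}m_j\sgn h_j,\qquad G_k=\sum_{j<k}g\circ T^j .
\end{equation}
Where $g\ne0$, both $|h|$ and $|h\circ T|$ are at most $|m|$. For given $y$ this leaves at most $2|m(y)|+1$ values of $a$, so
\[
\gamma:=\int g\,d\lambda\le\int2|m|(2|m|+1)\,d\bar\lambda<\infty .
\]

Since $h_j$ is $\cG_j$-measurable, $N_k$ is a martingale. Its absolute increments are $|m_j|$, and its conditional variances are $\E(m^2\mid\cG_0)\circ\bar T^j$. By Birkhoff's theorem and the martingale invariance principle, $N_{nt}/\sqrt n\Rightarrow\beta_t$.

Put $N_k^*=\max_{j\le k}(-N_j)$. We claim that
\begin{equation}\label{reflection}
N_k^*-|h_0|\le G_k\le N_k^*+\max_{j<k}|m_j| .
\end{equation}
The first inequality holds because $G_k\ge G_j\ge-N_j-|h_0|$ for $j\le k$. For the second we may assume $G_k>0$. Let $j\le k$ be the last time with $G_j>G_{j-1}$. Then $G_k=G_j\le|h_j|-N_j\le|m_{j-1}|+N_k^*$.

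By (\ref{small})--(\ref{reflection}) and L\'evy's theorem,
\[
n^{-1/2}(|q_{nt}|,G_{nt})\Rightarrow(\beta_t+\beta^*_t,\beta^*_t)\overset d=(|\fB_t|,\sigma^2\fL_t).
\]
In particular $\gamma>0$.

\emph{Counting the crossings.} By Hopf's theorem, $L_k/G_k\to\lambda(\cJ)/\gamma$ a.s. Hence
\[
\max_{k\le n}\big|L_k-\lambda(\cJ)G_k/\gamma\big|=o(G_n)\quad\text{a.s.}
\]
As $G_n/\sqrt n$ is tight, the statement follows with $c_0=\sigma^2\lambda(\cJ)/\gamma$.

Replacing $x$ by $Tx$ changes the rescaled pair by $O(n^{-1/2})$, so the result holds for every absolutely continuous initial law. Finally, suppose that the sides are reflecting. By Birkhoff's theorem, the $k$-th scatterer collision is reflection number $\bar rk+o(k)$ for a constant $\bar r\ge1$. This time change only divides $\sigma^2$ and $c_0$ by $\bar r$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We take $\sigma$ from Proposition \ref{joint} and $c_2=c_0/c_1$. From now on, $\E$ averages over both $x$ and the holes.

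By the mirror symmetry, the particle is always at the position of the periodic particle with the same initial point, or at its mirror image. So it meets the axis in flight $k$ of the periodic orbit exactly when $x_k\in\cJ$. Put $\omega_k=1$ if it then passes through the hole, and $\omega_k=0$ in all other cases. At the $k$-th periodic reflection, its side and its number of reflections are
\[
\epsilon_k=(-1)^{\omega_0+\dots+\omega_{k-1}}\sgn q_0,\qquad
\tau_k=k+L_k-(\omega_0+\dots+\omega_{k-1}).
\]
Thus $q_0+S_{\tau_k}=\epsilon_k|q_k|$. The hole met in flight $k$ has number $\tau_k+1$ and has not been used before. Hence the conditional probability of $\omega_k=1$, given $x,\omega_0,\dots,\omega_{k-1}$, is
\begin{equation}\label{rule}
p_k=1_{\cJ}(x_k)\frac{\alpha_{\tau_k+1}}{c_1}\quad\text{for }\mu_n^{\searrow},
\qquad
p_k=1_{\cJ}(x_k)\frac{\alpha_n}{c_1}\quad\text{for }\mu_n^{\equiv}.
\end{equation}

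Let $X_n$ be the polygon with $X_n(k/n)=\epsilon_k|q_k|/\sqrt n$. Its steps are $O(n^{-1/2})$, and $|X_n(t)|=|q_{nt}|/\sqrt n+O(n^{-1/2})$. The modulus of continuity of a continuous function is at most twice that of its absolute value. So $X_n$ is tight by Proposition \ref{joint}. Moreover $0\le\tau_k-k\le L_n$ for $k\le n$, and $L_n/n\to0$ in probability. Therefore $\|\mathbf W_n-X_n\|_\infty\to0$ in probability.

Pass to a subsequence along which $(X_n,L_{n\cdot}/\sqrt n)\Rightarrow(X,c_0\fL)$. Here $|X|$ is an RBM, and $\fL$ is its local time, a function of $|X|$. The law of $X$ is then determined by the conditional moments
\[
u=\E\Big(\prod_{i=1}^r\sgn X_{t_i}\ \Big|\ |X|\Big),\qquad0<t_1<\dots<t_r\le1 .
\]
For odd $r$ they vanish by the mirror symmetry, as they do for all four limit processes. For even $r$, put $I=[t_1,t_2)\cup\dots\cup[t_{r-1},t_r)$. We shall prove that
\begin{equation}\label{goal}
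u=\exp\Big(-2\int_I\rho(t)\,d\fL_t\Big),
\end{equation}
where $\rho(t)$ equals $c_2c/\sqrt t$, $c_2c$, $0$ and $\infty$ in cases 1, 2, 3 and 4, and $\infty\cdot0=0$.

Formula (\ref{goal}) identifies the limit. In cases 1--3 this is because $\E(-1)^\xi=e^{-2a}$ for a Poisson variable $\xi$ with mean $a$. In case 4, recall that the excursions of BM have independent fair signs. So for BM, $u$ is the indicator that $I$ contains no zero, which is a.s.\ the event $\fL(I):=\int_Id\fL=0$.

Put $K_n=\{k:k/n\in I\}$ and
\[
\Pi_n=\prod_{i=1}^r\epsilon_{\lceil nt_i\rceil}=\prod_{k\in K_n}(-1)^{\omega_k}.
\]
Since $X_{t_i}\ne0$ a.s., every bounded continuous $\Phi$ on $C[0,1]$ satisfies
\begin{equation}\label{test}
\E\big[\Phi(|X|)\,u\big]=\lim_n\E\big[\Phi(|q_{n\cdot}|/\sqrt n)\,\E(\Pi_n\mid x)\big].
\end{equation}

\subsection{Proof of cases 1, 2 and 3}

Let $\bar p_k=1_{\cJ}(x_k)\rho(k/n)/(c_0\sqrt n)$, a function of $x$ alone. The event $L_n\le n^{2/3}$ has probability tending to one. On this event, (\ref{rule}) gives
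\[
|p_k-\bar p_k|\le\eta_n1_{\cJ}(x_k)/\sqrt n\qquad(k\in K_n)
\]
with deterministic $\eta_n\to0$. The conditional mean of $(-1)^{\omega_k}$ is $1-2p_k$. Integrating out these factors one at a time, starting from the last, we get
\[
\Big|\E(\Pi_n\mid x)-\prod_{k\in K_n}(1-2\bar p_k)\Big|\le2\eta_nL_n/\sqrt n .
\]
The right side tends to zero in probability, and so does $\sum_{K_n}\bar p_k^2=O(L_n/n)$. By Proposition \ref{joint} and summation by parts, $\sum_{K_n}\bar p_k$ converges to $\int_I\rho\,d\fL$ jointly with the path. Now (\ref{test}) gives (\ref{goal}).

\subsection{Proof of case 4}

Where $\fL(I)=0$, the path a.s.\ has no zero in the closure of $I$, so $u=1$. It remains to prove that
\begin{equation}\label{zero}
u\cdot\fL(I)=0\quad\text{a.s.}
\end{equation}
Put $a_n=\min\{\alpha_i/c_1:nt_1\le i\le2n\}$, so that $a_n\sqrt n\to\infty$. For large $n$, we have $a_n\le p_k\le1/2$ whenever $k\in K_n$ and $x_k\in\cJ$. If the $p_k$ depend on $x$ alone, then
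\[
0\le\E(\Pi_n\mid x)=\prod_{k\in K_n}(1-2p_k)\le\exp\Big(-2a_n\sum_{k\in K_n}1_{\cJ}(x_k)\Big).
\]
The last sum, divided by $\sqrt n$, converges jointly with the path to $c_0\fL(I)$. Hence (\ref{test}) gives (\ref{zero}).

This covers $\mu_n^{\equiv}$. It also covers $\mu_n^{\searrow}$ under the convention of \cite[Section 3.1]{NS} that reflections on the wall are not counted, since $\tau_k$ is then replaced by $k$ in (\ref{rule}).

\section{Counting the reflections on the wall in case 4}

We now prove (\ref{zero}) for $\mu_n^{\searrow}$ with the rule (\ref{rule}) as it stands. To see why this needs an argument, imagine a dynamics in which $k+L_k$ is even at every crossing. The parity of $\tau_k$ would then record whether the particle is on its initial side, and hole sizes alternating with the parity of their number would favour one side.

We exclude such effects by trading a reflection on the wall for a nearly grazing collision. This changes the side but keeps the numbers of all later holes. Grazing collisions are a familiar source of aperiodicity, and the identity we derive from the trade is modelled on Mecke's formula for Poisson processes.

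Call $(\lfloor q(\cF^kz)\rfloor)_{k\in\mathbb Z}$ the \emph{itinerary} of $z$. It determines which flights cross the axis.

\begin{Lemma}\label{insert}
There are a set $A\subset\cJ$ with $\lambda(A)>0$ and a map $\Theta:A\to\cJ$ with $\Theta_*(\lambda|_A)\ll\lambda$ that have the following property. The itinerary of $\Theta z$ is that of $z$ with one term inserted. The insertion is made at a positive time, before the second crossing of the axis (the first being in flight $0$), and it creates no new crossing.
\end{Lemma}

\begin{proof}
We work in the unfolded billiard and use classical facts from \cite[Chapters 4 and 5]{CM}; see also \cite[Lemma 11]{SYZ}. In the usual collision coordinates, unstable curves (traces of dispersing fronts) are increasing and stable curves are decreasing, with slopes bounded away from $0$ and $\infty$. Moreover:
\begin{itemize}
\item[(C)] Almost every point of a stable curve of bounded curvature is interior to a local unstable manifold. These manifolds contract exponentially under $T^{-1}$, and sliding along them between two such curves preserves null sets. The same holds with time reversed.
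\end{itemize}

Choose a scatterer $O$ far from the axis. Take a smooth family of flights tangent to $O$, parametrized by the point of tangency $s$, that begin and end with non-tangential collisions $z^-(s)$ and $z^+(s)$. The points $z^-(s)$ form a stable curve $\gamma^-$, and the points $z^+(s)$ form an unstable curve $\gamma^+$. For a.e.\ $s$, (C) provides a local unstable manifold $U_s$ through $z^-(s)$ and a local stable manifold $V_s$ through $z^+(s)$. By (C) and Fubini's theorem, $\lambda$ is equivalent on $\bigcup_sU_s$ to the product of $ds$ and arc length.

After shrinking these manifolds, we may assume that the past itinerary is constant on $U_s$ and the future itinerary is constant on $V_s$. Indeed, along them the itinerary can change only when a flight passes through a \emph{vertex}, a point where two of the following meet: a scatterer boundary, a line $q\in\mathbb Z$, a horizontal side. The flights through vertices form finitely many curves of finite length in $\bar M$. By exponential contraction and the Borel--Cantelli lemma, for a.e.\ $s$ only finitely many backward images of $U_s$ meet these curves. Also, the orbit of $z^-(s)$ itself avoids the vertices for all but countably many $s$, because the rays leaving a vertex form a dispersing front, whose images are transversal to $\gamma^-$. So a small enough $U_s$ will do, and the same argument applies to $V_s$. Fix a set $E$ of positive measure on which $U_s$ and $V_s$ extend a fixed distance to both sides.

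Let $s\in E$ be a density point, and picture $O$ below the tangent flight. One half of the front $U_s$ misses $O$ and stays above the tangent line. The other half hits $O$. A ray hitting at distance $\varepsilon$ from the point of tangency does so at depth $O(\varepsilon^2)$ and is turned upwards by an angle comparable to $\varepsilon$. So this half also reaches the next scatterer above the tangent line. The two halves therefore arrive as increasing curves $C_0$ and $C_1$ that leave $z^+(s)$ into the same quadrant. One half of $\gamma^+$ lies in this quadrant too. If $s'\in E$ is close enough to $s$ and $z^+(s')$ is on that half, then the decreasing curve $V_{s'}$ crosses both $C_0$ and $C_1$.

Thus, for a set of pairs $(s,s')$ of positive measure, there are points $w_0,w_1\in U_s$ with $Tw_0\in V_{s'}$ and $T^2w_1\in V_{s'}$. For $s'$ close to $s$, their itineraries differ only by the collision of $w_1$ with $O$. Both maps $(s,s')\mapsto w_j$ are injective. By (C), applied to the manifolds $V_{s'}$ for fixed $s$, and by the product structure above, each carries Lebesgue measure to a measure equivalent to $\lambda$ on its image. So $\Theta_0:w_0\mapsto w_1$ is nonsingular on a set of positive measure.

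By (B), almost every $w_0$ has visited $\cJ$ in the past. Restrict to a set $A_0$ of positive measure on which the last visit was a fixed number $l$ of steps ago. Take $A=\cF^{-l}A_0$ and $\Theta=\cF^{-l}\Theta_0\cF^l$.
\end{proof}

\begin{proof}[Proof of (\ref{zero}) for $\mu_n^{\searrow}$]
Let $f$ be the density of $\Theta_*(\lambda|_A)$. It vanishes off $\cJ$, and after shrinking $A$ it is bounded. Take Lipschitz functions $\Phi$ and $\psi$ with bounded supports, and put
\[
Y_n=\Phi(|X_n|)\,\psi\Big(\frac{L_n}{\sqrt n}\Big)\prod_{i=1}^rX_n(t_i),\qquad
Z_n=\sum_{\substack{k\in K_n\\ x_k\in\cJ}}\Big(1_A(x_k)\frac{1-\omega_k}{1-p_k}+f(x_k)\frac{\omega_k}{p_k}\Big).
\]
Then $Y_n$ is a bounded Lipschitz function of $(X_n,L_n/\sqrt n)$, and it vanishes unless $L_n\le C\sqrt n$. We evaluate $\E[Y_nZ_n]$ in two ways.

For $x_k\in\cJ$, let $y_k^j(x)$ be the mean of $Y_n$ given $x$, when $\omega_k$ is set equal to $j$ and the other $\omega$'s are drawn by (\ref{rule}). The weights in $Z_n$ are chosen so that
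\[
\E[Y_nZ_n]=\sum_{k\in K_n}\int\big(1_A(x_k)\,y_k^0(x)+f(x_k)\,y_k^1(x)\big)\,d\mathbf P(x).
\]
For $x_k\in A$, put $x'=\cF^{-k}\Theta x_k$. The points $x$ and $x'$ lie in the same cell, and $\lambda$ is invariant. So $x\mapsto x'$ carries $1_A(x_k)\,d\mathbf P$ to $f(x_k)\,d\mathbf P$.

Compare the particle started at $x$ and reflected in flight $k$ with the particle started at $x'$ and let through in flight $k$. The first has one extra reflection on the wall, and the second has one on $O$. They can therefore be coupled so that at every other crossing they meet holes with the same number and have the same outcome. Up to $O(n^{-1/2})$, their paths $X_n$ are then equal before time $k/n$ and opposite after it. Their values of $L_n$ differ by at most one. An odd number of the $t_i$ exceed $k/n$, so
\[
|y_k^0(x)+y_k^1(x')|\le C'n^{-1/2}\,1_{\{L_n(x)\le C\sqrt n+1\}} .
\]
At most $L_n(x)$ values of $k$ have $x_k\in A$. Summing over $k$ gives $\E[Y_nZ_n]=O(1)$.

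On the other hand, given $x$, the difference $Z_n-\sum_{K_n}(1_A+f)(x_k)$ is a sum of martingale differences. Its variance is $O(L_n/a_n)$, which is $o(n)$ when $L_n\le C\sqrt n$. By Hopf's theorem,
\[
\sum_{k\in K_n}(1_A+f)(x_k)=b\sum_{k\in K_n}1_{\cJ}(x_k)+o(L_n)\quad\text{a.s.},
\qquad b=\frac{2\lambda(A)}{\lambda(\cJ)}>0,
\]
and the error is at most a constant times $L_n$. By bounded convergence and the choice of the subsequence,
\[
0=\lim_n\frac{\E[Y_nZ_n]}{\sqrt n}
=b\,c_0\,\E\Big[\Phi(|X|)\,\psi(c_0\fL_1)\,u\,\fL(I)\prod_{i=1}^r|X_{t_i}|\Big].
\]
Since $\Phi$ and $\psi$ are arbitrary and $X_{t_i}\ne0$ a.s., (\ref{zero}) follows. This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
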